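\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Hierarchical Striping in Heterogeneous Caching Networks: The Optimal Rate at Given Cache Sizes Within a Polylogarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a server that delivers files from a library of $N$ files to $K$ cache-aided users over a shared link. File sizes and cache sizes are arbitrary, and each user draws its request from its own popularity distribution. We determine the optimal expected rate of every such network within a factor $O(\log^2(2Q))$, where $Q=\min(K,N)$, by a linear program that can be solved in polynomial time. The upper and lower bounds refer to exactly the same cache sizes, neither has an additive term, and the lower bound allows arbitrary coding. To our knowledge, no approximation factor below a power of $Q$ was known for this model. The achievable scheme, \emph{hierarchical striping}, uses a level-by-level cache placement, resembling that of Liu, Lau and Caire for wireless grids, and combines it with coding across files. The converse places a similar hierarchy on a sequence of demand vectors. The same guarantee holds for the worst-case rate with arbitrary demand sets. We also show that uncoded placement is always within $O(\log^3(2Q))$ of optimal, and that it can lose a factor $\Omega(\log Q)$, whereas it loses only a factor of about two when users and files are identical.
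\end{abstract}

\section{Introduction}

Much of the traffic on access networks consists of stored content, part of which can be moved into user devices before it is requested. Maddah-Ali and Niesen \cite{MAN} showed that such caches also create multicast opportunities. If the caches are filled suitably (\emph{placement phase}), then one coded broadcast serves many users who want different files (\emph{delivery phase}). Their model has files of one size, caches of one size, and users with the same interests. In practice all three vary. The model that lets them vary together is known as coded caching with \emph{full heterogeneity} \cite{CPW}, and its optimal rate has remained unknown even approximately. In this paper, we determine that rate within a polylogarithmic factor.

\subsection{Related Work}

\subsubsection{Coded Caching with a Common Popularity}

For equal files, equal caches and uniform demands, the optimal rate is known within a factor $2.00884$, and a scheme with uncoded placement attains this guarantee \cite{YMA}. Other converse bounds appear in \cite{WTP,GR,WLG}. For a nonuniform popularity shared by all users, the files can be grouped by popularity \cite{NMA}. This approach is order optimal for Zipf distributions \cite{JTLC} and for multi-level popularity \cite{HKD}. Zhang, Lin and Wang \cite{ZLW} obtained a gap that does not depend on the common distribution.

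\subsubsection{Coded Caching with Heterogeneous Users and Files}

Unequal caches were treated in \cite{WLTL} and unequal files in \cite{ZLW2}. The works \cite{DY,WCJ} optimize schemes numerically when both are unequal and the popularity is common, and \cite{WCJ} also gives converse bounds.

Less is known when the users have different interests. Brunero and Elia showed that caching only the files of one's own interest can lose an unbounded factor \cite{BE1}. For a model with symmetric groups of users, they found the best rate under uncoded placement within a factor of two \cite{BE2}. Chang, Peleato and Wang \cite{CPW} solved the fully heterogeneous problem exactly for $K=N=2$. For general $K$ and $N$, serving the users one at a time is within a factor $K$ of optimal, and we know of no earlier guarantee below a power of $\min(K,N)$.

\subsubsection{Hierarchical Placement in Wireless Caching Networks}

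Liu, Lau and Caire \cite{LLC} found the capacity scaling of a wireless device-to-device grid with a common Zipf popularity. They assign each file to one level of a hierarchy and stripe it over every cluster of that level, so that each cluster holds one copy. An optimization problem chooses the levels so as to balance their traffic. The converse compares the library with the total cache of a reference cluster. Their problem has neither a shared link nor coded multicasting, but their placement principle resembles that of our scheme.

\subsection{Contributions}

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
File sizes & Cache sizes & Demands & Gap to the optimal rate\\
\hline
Equal & Equal & Uniform & $2.00884$ \cite{YMA}\\
Equal & Equal & Arbitrary common popularity & Constant \cite{ZLW}\\
Equal & Equal & Symmetric groups of users & $2$, among uncoded placements \cite{BE2}\\
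Arbitrary & Arbitrary & User-specific popularity, $K=N=2$ & None \cite{CPW}\\
Arbitrary & Arbitrary & User-specific popularity, all $K,N$ & *$O(\log^2(2Q))$\\
Arbitrary & Arbitrary & Arbitrary demand sets, all $K,N$ & *$O(\log^2(2Q))$\\
\hline
\end{tabular}
\caption{Guarantees for shared-link coded caching, with $Q=\min(K,N)$. Starred entries are proved here.}
\label{tab}
\end{table}

Table \ref{tab} places our result among the earlier ones. We compare schemes at the \emph{same} cache sizes. This requirement matters, because with user-specific interests the rate can collapse under an arbitrarily small increase of memory. Suppose that the users are interested in disjoint sets of unit files, uniformly within each set, and that each cache holds a fraction $1-\epsilon$ of its user's set. The optimal rate is $\epsilon K$, and it becomes zero when the caches grow by the factor $1/(1-\epsilon)$. Hence a guarantee that permits larger caches does not determine the rate of a given network within any factor. Our contributions are as follows.

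\begin{itemize}
\item \textbf{Hierarchical striping:} Files are placed at levels and striped over clusters of users, as in \cite{LLC}. A user obtains the memory for its stripes by storing XORs of pieces of its other files, so no cache is enlarged.

\item \textbf{Cache content placement optimization:} The parameters of the scheme come from a linear program whose value $\Phi$ can be computed in polynomial time.

\item \textbf{Approximate optimal rate:} For every network, the optimal expected rate $R^\star$ satisfies
\begin{equation}\label{main}
\frac{\Phi}{32\,(\lceil\log Q\rceil+3)^2}\ \le\ R^\star\ \le\ 4104\,\Phi .
\end{equation}
The same bounds hold for the worst-case rate with arbitrary demand sets.

\item \textbf{The cost of uncoded placement:} The largest ratio between the best rate under uncoded placement and $R^\star$ is $\Omega(\log Q)$ and $O(\log^3(2Q))$. The ratio $\Phi/R^\star$ can also be $\Omega(\log Q)$, so a logarithmic factor in (\ref{main}) is necessary.
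\end{itemize}

We have not optimized the constants. In the special cases of Table \ref{tab}, the earlier results remain sharper than (\ref{main}).

\subsection{Paper Organization}

Section \ref{sec:model} gives the model, and Section \ref{sec:prelim} describes striping over clusters. Sections \ref{sec:scheme} and \ref{sec:opt} present the scheme and the optimization of its parameters. Section \ref{sec:rate} states the achievable rates. Section \ref{sec:conv} proves the converse and discusses its tightness. Section \ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

\subsection{Heterogeneous Caching Networks}

A server holds independent files $W_1,\dots,W_N$. File $n$ consists of $s_nF$ uniform bits, where $s_n>0$. In the placement phase, user $k\in[K]$ stores a function $Z_k$ of the library of at most $M_kF$ bits. The placement is \emph{uncoded} if each $Z_k$ is a subset of the bits of the library.

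In the delivery phase, user $k$ requests file $d_k$, where $\Pr[d_k=n]=p_{k,n}$. The requests are independent of each other and of the files. The demand vector $\mathbf d=(d_1,\dots,d_K)$ is announced, and the server broadcasts a function $X_{\mathbf d}$ of the library of $R_{\mathbf d}F$ bits. For every $\mathbf d$ of positive probability, user $k$ must recover $W_{d_k}$ from $(Z_k,X_{\mathbf d})$ with error probability tending to zero as $F\to\infty$.

The optimal rate $R^\star$ is the infimum of the expected rate $\mathbb E[R_{\mathbf d}]$ in this limit. The same infimum over schemes with uncoded placement is denoted by $R^\star_{\mathrm u}$.

\subsection{Notation}

Logarithms have base two, $[x]$ is the set of positive integers not exceeding $x$, and $Q=\min(K,N)$. For a set $S$ of files, $W_S=(W_n)_{n\in S}$ and $s(S)=\sum_{n\in S}s_n$. Lengths and entropies are divided by $F$.

We ignore rounding when files are subdivided. It affects $o(F)$ bits, which can be added to the broadcast. In converse arguments we write $H(W_{d_k}|Z_k,X_{\mathbf d})=0$. Fano's inequality gives this up to $o(1)$, and the number of times we use it does not depend on $F$.

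\section{Preliminaries on Striping over Clusters}\label{sec:prelim}

\subsection{Segments of Equal Length}

Suppose that each cluster of $q$ users holds one striped copy of some data. If different clusters stripe along different coordinates, then the broadcast length does not grow with the number of clusters. This is essentially the construction of \cite{YCTC,TR}, and we include the short proof.

\begin{lem}[Striping over clusters]\label{lem:stripe}
Consider any number of segments of length $w$, any number of users, and an integer $q\ge1$. There is an uncoded placement in which each user stores a fraction $1/q$ of every segment, and a broadcast of length $(q-1)w$ then delivers to each user any one segment of its choice.
\end{lem}

\begin{IEEEproof}
Divide the users into $G$ clusters of at most $q$ users, and label the members of each cluster by distinct elements of $\mathbb Z_q$. Split each segment into $q^G$ equal cells indexed by $v\in\mathbb Z_q^G$. Member $a$ of cluster $g$ stores the cells with $v_g=a$.

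Let $e_g$ be the $g$-th unit vector. For each $v$ and each nonzero $b\in\mathbb Z_q$, send the XOR over all $g$ of cell $v+be_g$ of the segment requested by member $v_g$ of cluster $g$. Absent members and absent requests contribute zero. If $v_g=a$, then member $a$ of cluster $g$ stores all terms of this XOR except its own. It therefore obtains every cell of its segment whose $g$-th coordinate differs from $a$.
\end{IEEEproof}

\subsection{Extension to Unequal Lengths}

Unequal lengths can be handled by slicing the files according to position, as in the layered schemes of \cite{YG}.

\begin{lem}[Striped layer]\label{lem:layer}
Fix $\beta>0$, prefix lengths $a_n\in[0,s_n]$, and a depth $x_k\ge0$ for each user. There is an uncoded placement that uses at most $\beta x_k$ of the cache of user $k$ and has the following property. For every $\mathbf d$, a broadcast of length at most $\sum_na_n/\beta$ gives each user $k$ the prefix of $W_{d_k}$ of length $\min(a_{d_k},x_k)$.
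\end{lem}

\begin{IEEEproof}
Cut $[0,\max_na_n]$ at all the points $a_n$ and $x_k$. Consider one of the resulting intervals, of length $w$, and suppose that it lies within the prefixes of $N'$ files. Apply Lemma \ref{lem:stripe} with $q=\lceil N'/\beta\rceil$ to these $N'$ segments and to the users whose depth covers the interval. Each of these users stores $N'w/q\le\beta w$, and the broadcast has length $(q-1)w\le N'w/\beta$. Summing over the intervals proves the claim.
\end{IEEEproof}

We call this construction a \emph{layer with parameter $\beta$}.

\section{Hierarchical Striping}\label{sec:scheme}

\subsection{Key Components of the Scheme}

The scheme has a parameter $z_n\ge0$ for each file, its \emph{broadcast budget}, and a parameter $u_{k,n}\ge0$ for each user and file, a \emph{unicast allowance}. In this section we number the files so that $z_1\ge\dots\ge z_N$. For a set $S$ of files, define
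\begin{equation}\label{P}
P(S)=\sum_{m,n\in S,\ m\le n}\min(z_m,z_n).
\end{equation}

There are two placement components. The first assigns each file to a level and stripes it over clusters of users. The second, \emph{cross-file masking}, compresses the files that a user keeps almost entirely. It frees enough memory to pay for the first.

\subsection{Hierarchical Cache Content Placement}

If $z_n>0$, the \emph{level} of file $n$ is the least integer $j\ge0$ such that
\begin{equation}\label{level}
s_n\le16\,(2^{j+1}-1)\,z_n .
\end{equation}
Files of level $0$ are always broadcast in full. For each $j\ge1$, the complete files of level $j$ form a layer with parameter $2^j/128$.

User $k$ scans the files in the order $1,\dots,N$ and puts each into one of three classes. Let $r$ be the number of files that it has so far declared resident. File $n$ is
\begin{itemize}
\item \emph{direct} if $u_{k,n}>s_n/4$;
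\item \emph{resident} if it is not direct and $s_n>16(r+1)z_n$;
\item \emph{striped} otherwise.
\end{itemize}
In the layer of level $j\ge1$, the depth of the user is the largest size of its striped files of that level, or zero if there is none.

Let $S_k=\{n_1<\dots<n_\ell\}$ be the set of resident files of user $k$. We call $r$ the \emph{rank} of $n_r$ and write $t_r=z_{n_r}$. Then
\begin{equation}\label{res}
s_{n_r}>16\,r\,t_r,\qquad P(S_k)=\sum_{r=1}^{\ell}r\,t_r .
\end{equation}

\subsection{Cross-file Masking}

Storing XORs of pieces of different files goes back to \cite{MAN,CFL}. In \cite{IZY}, users with large caches unlock such XORs by means of signals meant for other users. We use the following arrangement.

Two ranks $a,b\in[\ell]$, possibly equal, are \emph{partners} if $\max(a,b)<2\min(a,b)$. For each partner $b$ of $a$, user $k$ selects a piece $V_{a,b}$ of file $n_a$ of length $4t_{\max(a,b)}$. The pieces of one file are disjoint.

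To locate the pieces, split the first three quarters of every file into $2^K$ equal cells indexed by $v\in\{0,1\}^K$. Each piece of user $k$ takes an equal share from each of the cells with $v_k=0$. There is enough room. Rank $a$ has at most $\lceil a/2\rceil+a-1\le3a/2$ partners, so by (\ref{res}) its pieces have total length at most $6at_a<3s_{n_a}/8$.

User $k$ stores the following:
\begin{itemize}
\item the prefix of length $s_n-u_{k,n}$ of each resident file $n$, with the pieces removed;
\item the XOR $V_{a,b}\oplus V_{b,a}$ for each pair of partners $a<b$;
\item its stripes in the layers.
\end{itemize}
The pieces $V_{a,a}$ are not stored. Since $u_{k,n}\le s_n/4$ for a resident file, the user stores in the clear every cell of that file with $v_k=1$.

\subsection{Content Delivery}

A direct file is sent in full when it is requested. A striped file is obtained from the broadcast of its level.

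Suppose that user $k$ requests its resident file $n_b$. The server sends the last $u_{k,n_b}$ of that file in the clear. It then suffices for the user to learn $V_{a,b}$ for every partner $a$ of $b$, including $a=b$, since the stored XORs reveal the remaining pieces $V_{b,a}$. Thus, from any file $m$, each user needs at most one piece. That piece has length at most $4z_m$, and $m$ is resident for the user.

All these pieces of file $m$ are delivered by one message. For each $v\in\{0,1\}^K$, the server takes every user $k$ with $v_k=1$ that needs a piece of $m$, and takes the share of that piece in cell $v-e_k$. It sends the XOR of these shares, padded with zeros. User $k$ can cancel the other terms, because they lie in cells whose $k$-th coordinate is $1$. The message has length at most $2^K\cdot4z_m/2^{K-1}=8z_m$.

\begin{lem}[Cache usage and rate]\label{lem:scheme}
User $k$ stores at most $\sum_{n\in S_k}(s_n-u_{k,n})-P(S_k)$. For every demand vector,
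\begin{equation}\label{pointwise}
R_{\mathbf d}\le4104\sum_nz_n+4\sum_ku_{k,d_k}.
\end{equation}
\end{lem}

\begin{IEEEproof}
Each pair of partners $a\le b$ saves $4t_b$ of memory, and $b$ has at least $b/2$ partners $a\le b$. Masking therefore saves at least $2P(S_k)$.

Consider a striped file $n$ of level $j\ge1$, met when there were $r$ residents. The minimality of $j$ in (\ref{level}) gives $16(2^j-1)z_n<s_n\le16(r+1)z_n$. Hence $r\ge2^j-1$ and $z_n\le t_{2^j-1}$. By (\ref{level}), the depth of the user at level $j$ is at most $32\cdot2^jt_{2^j-1}$. By Lemma \ref{lem:layer}, its stripes at that level occupy at most
\[
4^{j-1}t_{2^j-1}\le\sum_{r=2^{j-1}}^{2^j-1}r\,t_r .
\]
All stripes together thus occupy at most $P(S_k)$, which proves the first claim.

A file of level $0$ adds $s_n\le16z_n$ to the broadcast. A file of level $j\ge1$ adds at most $128s_n/2^j\le4096z_n$. The message that carries the pieces of file $n$ adds at most $8z_n$. The data sent individually to user $k$ have length at most $4u_{k,d_k}$.
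\end{IEEEproof}

\section{Cache Content Placement Optimization}\label{sec:opt}

\subsection{Problem Formulation}

Lemma \ref{lem:scheme} suggests the following choice of parameters:
\begin{align}
\Phi=\min_{z,u\ge0}\quad&\sum_nz_n+\sum_{k,n}p_{k,n}u_{k,n}\label{LP}\\
\text{s.t.}\quad&\sum_{n\in S}(s_n-u_{k,n})-P(S)\le M_k\qquad\text{for all }k\in[K],\ S\subseteq[N].\label{con}
\end{align}
The quantity $P(S)$ does not depend on the numbering of the files. For any ordering $n_1,\dots,n_\ell$ of $S$,
\begin{equation}\label{order}
P(S)\le\sum_rr\,z_{n_r},
\end{equation}
with equality if the budgets are nonincreasing along the ordering. Each constraint (\ref{con}) is therefore a family of linear inequalities, and (\ref{LP}) is a linear program.

\subsection{Polynomial-Time Solution}

To test a point $(z,u)$, sort the files by decreasing budget. For a fixed user, adding file $n$ as the $r$-th element of $S$ changes the left side of (\ref{con}) by $s_n-u_{k,n}-rz_n$. A dynamic program over the pairs $(n,r)$ finds the maximizing set in $O(N^2)$ steps. This either certifies feasibility or gives a violated linear inequality. For rational data, the ellipsoid method \cite{GLS} then solves (\ref{LP}) in polynomial time.

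\section{Rate Performance of Hierarchical Striping}\label{sec:rate}

\begin{thm}[Achievable rate]\label{thm:ach}
For every network, $R^\star\le4104\,\Phi$.
\end{thm}

\begin{IEEEproof}
Use an optimal solution of (\ref{LP}). By Lemma \ref{lem:scheme} and (\ref{con}) with $S=S_k$, user $k$ stores at most $M_k$. Take expectations in (\ref{pointwise}).
\end{IEEEproof}

Masking is the only coded part of the placement. It can be replaced by additional layers at the cost of a logarithmic factor.

\begin{thm}[Achievable rate with uncoded placement]\label{thm:unc}
For every network, $R^\star_{\mathrm u}\le(4609+128\log Q)\,\Phi$.
\end{thm}

The proof is in Appendix \ref{app:unc}.

\section{Approximate Optimality}\label{sec:conv}

\subsection{Main Converse Results}

\begin{thm}[Lower bound on the optimal rate]\label{thm:conv}
For every network,
\[
R^\star\ge\frac{\Phi}{32\,(\lceil\log Q\rceil+3)^2}.
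\]
\end{thm}

The proof occupies Section \ref{sec:proof}. Theorems \ref{thm:ach} and \ref{thm:conv} give (\ref{main}). Theorems \ref{thm:unc} and \ref{thm:conv} give $R^\star_{\mathrm u}=O(\log^3(2Q))\,R^\star$.

Suppose next that user $k$ may request any file of a nonempty \emph{demand set} $\mathcal D_k$. Let $R^\star_{\mathrm w}$ be the optimal value of the largest rate $R_{\mathbf d}$ over $\mathbf d\in\prod_k\mathcal D_k$. Let $\Phi_{\mathrm w}$ be the minimum of $\sum_nz_n+\sum_k\max_{n\in\mathcal D_k}u_{k,n}$ over $z,u\ge0$ subject to (\ref{con}).

\begin{cor}[Arbitrary demand sets]
The bounds (\ref{main}) hold with $R^\star_{\mathrm w}$ and $\Phi_{\mathrm w}$ in place of $R^\star$ and $\Phi$.
\end{cor}

\begin{IEEEproof}
The upper bound follows from (\ref{pointwise}). By the minimax theorem, $\Phi_{\mathrm w}$ is the maximum of $\Phi$ over all popularities supported on the demand sets. For a maximizing popularity, $R^\star_{\mathrm w}\ge R^\star$, and Theorem \ref{thm:conv} applies.
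\end{IEEEproof}

The next theorem shows that neither $\Phi$ nor $R^\star_{\mathrm u}$ is always within a constant factor of $R^\star$.

\begin{thm}[Necessity of a logarithmic factor]\label{thm:gap}
For every integer $J\ge1$, there is a network with files of unit size and $16^{J-1}\le Q<16^J$ such that
\[
R^\star\le\frac12,\qquad\Phi\ge\frac J{12},\qquad R^\star_{\mathrm u}\ge\frac J{20}.
\]
\end{thm}

The proof is in Appendix \ref{app:gap}.

\subsection{Converse Proof}\label{sec:proof}

Fix a scheme with expected rate $R$. As in the cut-set bound of \cite{MAN} and its refinements \cite{GR}, we apply the same caches to many demand vectors. We also use a chain rule over ordered files, as in \cite{WLG}. The new step is to arrange the demand vectors in a binary hierarchy, so that a long list of requests of one user is charged to nested groups of broadcasts. The cache of that user is then counted only once, and no other cache is revealed to it. Throughout, let
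\[
D=\lceil\log Q\rceil,\qquad L=2D+9,\qquad T=2^{\lceil\log N\rceil}.
\]

\subsubsection{Weighted Reference Sets}

We use a weighted family of sets of files, each too large for the cache of some user, loosely analogous to the reference cluster of \cite{LLC}. Given a numbering of the files, let $r_S(n)=|S\cap[n]|$.

\begin{lem}[Reference sets]\label{lem:pack}
For every $\delta>0$, there are a numbering of the files and weights $\theta_{k,S}\ge0$, supported on nonempty sets $S$ with $s(S)\ge M_k$, such that
\begin{align}
\sum_{S\ni n}\theta_{k,S}&\le p_{k,n}&&\text{for all }k,n,\label{pa}\\
\sum_k\sum_{S\ni n}\theta_{k,S}\Big(r_S(n)+\frac nQ\Big)&\le3&&\text{for all }n,\label{pb}\\
\sum_{k,S}\theta_{k,S}\big(s(S)-M_k\big)&\ge\frac\Phi2-\delta.\label{pc}
\end{align}
\end{lem}

The proof, by linear programming duality, is in Appendix \ref{app:pack}. Fix such a numbering and such weights. Define the \emph{scale} of $n\in S$ by
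\[
j_S(n)=\big\lceil\log\max(r_S(n),\,n/Q)\big\rceil .
\]
The scale is nondecreasing in $n\in S$, and $r_S(n)\le2^{j_S(n)}\le2(r_S(n)+n/Q)$. Put $\nu(n)=\lceil\log n\rceil$ and $\lambda_j=\lfloor2^{j-1}\rfloor$. Since $r_S(n)\le n$, a file $n$ of scale $j$ satisfies
\begin{equation}\label{range}
\nu(n)-D\le j\le\nu(n),\qquad\lambda_j<n\le Q2^j .
\end{equation}

We also need a crude bound. Let $h_{k,n}=H(W_n|Z_k)$ and $y_{k,n}=\sum_{S\ni n}\theta_{k,S}$. We claim that
\begin{equation}\label{crude}
\sum_{k,n}y_{k,n}h_{k,n}\le12\,QR .
\end{equation}
Decodability gives $R_{\mathbf d}\ge h_{k,d_k}$ for every $k$. Hence $\sum_np_{k,n}h_{k,n}\le R$, and the sum in (\ref{crude}) is at most $KR$.

Now fix $n$. By (\ref{pa}), we can mark the users independently, user $k$ with probability $y_{k,n}/6$, in such a way that only users requesting $n$ are marked. By (\ref{pb}), $\sum_ky_{k,n}\le3$. Thus user $k$ is the only marked user with probability at least $y_{k,n}/12$, which gives $\sum_ky_{k,n}h_{k,n}\le12R$. The sum in (\ref{crude}) is therefore also at most $12NR$, and the claim follows.

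\subsubsection{A Hierarchy of Demand Vectors}

Consider rounds $t=0,\dots,T-1$. For $0\le j\le\log T$, a \emph{$j$-block} is a set of rounds of the form $\{a2^j,\dots,(a+1)2^j-1\}$ with $a$ an integer.

Independently for each user $k$ and each block $I$, draw at most one \emph{candidate}, as follows. If $I$ is an $i$-block, then each pair $(S,t)$ with $\lceil\log|S|\rceil=i$ and $t\in I$ is drawn with probability $\theta_{k,S}/4$. We call $t$ the \emph{anchor} of the candidate. Along any chain of nested blocks, the probabilities for user $k$ sum to at most
\[
\frac14\sum_S2^{\lceil\log|S|\rceil}\theta_{k,S}\le\frac12\sum_S|S|\,\theta_{k,S}\le\frac12,
\]
by (\ref{pa}). In particular, the drawing is well defined.

A candidate becomes a \emph{run} if no strictly larger block containing its block has a candidate of the same user. The runs of one user lie in disjoint blocks. The probability $\theta'_{k,S}$ that $(S,t)$ is a run of user $k$ does not depend on $t$, and
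\begin{equation}\label{thin}
\theta_{k,S}/8\le\theta'_{k,S}\le\theta_{k,S}/4 .
\end{equation}

In a run $(S,t)$, the user requests the $r$-th smallest element of $S$ in round $t\oplus(r-1)$, where $\oplus$ is the bitwise XOR. Consequently, it requests $n\in S$ within the $j_S(n)$-block that contains $t$. In every round not used by one of its runs, user $k$ draws an independent request with probabilities proportional to $p_{k,n}-\sum_{S\ni n}\theta'_{k,S}$.

In any given round, user $k$ requests $n$ as part of a run with probability $\sum_{S\ni n}\theta'_{k,S}$. Its request in that round therefore has distribution $(p_{k,n})_n$, and different users are independent. Let $X_t$ be the broadcast of the scheme for the demand vector of round $t$, and let $X_I=(X_t)_{t\in I}$. All entropies below are over the files, for a fixed outcome of the drawing. Averaging over the drawing gives
\begin{equation}\label{avg}
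\mathbb E\,H(X_t)\le R .
\end{equation}

\subsubsection{Crowded Files}

For a $j$-block $I$, count the candidates $(S,t)$, of all users, with $t\in I$, $n\in S$ and $j_S(n)=j$. Call $(n,I)$ \emph{crowded} if this count exceeds $L$. Let $B(t)$ be the set of files $n$ such that $(n,I)$ is crowded for some block $I$ inside the $\nu(n)$-block of $t$.

The count is a sum of independent indicators, one for each user and block. By (\ref{pb}), its mean is at most $3/2$. Conditioning on a given run fixes one candidate, excludes some others, and leaves the remaining draws unchanged. The conditional probability that $(n,I)$ is crowded is therefore at most $(3/2)^L/L!\le2^{-L}$, where we used $L\ge9$. By (\ref{range}), fewer than $2^{D+1}$ blocks are relevant to the event $n\in B(t)$. Hence
\begin{equation}\label{bad}
\Pr\big[n\in B(t)\ \big|\ (S,t)\text{ is a run of user }k\big]\le2^{D+1-L}\le\frac1{256\,Q}.
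\end{equation}

For a $j$-block $I$ and an integer $x\ge\lambda_j$, define
\[
\psi(I,x)=H\big(X_I\,\big|\,W_{([x]\cap[N])\cup B(t)}\big),\qquad t\in I.
\]
The choice of $t\in I$ does not matter. Indeed, every file $n>\lambda_j$ has $\nu(n)\ge j$, so all rounds of $I$ lie in the same $\nu(n)$-block. The function $\psi(I,\cdot)$ is nonincreasing. For $n>\lambda_j$, let
\[
\xi_n(I)=\psi(I,n-1)-\psi(I,n)\ge0 .
\]

\subsubsection{The Inequality for One Run}

Consider a run $(S,t)$ of user $k$. Write $B=B(t)$, and let $I_n$ be the $j_S(n)$-block of $t$. We claim that
\begin{equation}\label{run}
s(S)-M_k\le\sum_{n\in S\cap B}h_{k,n}+\sum_{n\in S\setminus B}\xi_n(I_n).
\end{equation}
For the files in $B$,
\begin{equation}\label{front}
s(S\cap B)=I(W_{S\cap B};Z_k)+H(W_{S\cap B}|Z_k)\le H(Z_k)-H(Z_k|W_B)+\sum_{n\in S\cap B}h_{k,n}.
\end{equation}
For $n\in S\setminus B$, put $U_n=[n-1]\cup B$. The file $W_n$ is independent of $W_{U_n}$ and can be decoded from $(Z_k,X_{I_n})$. Therefore
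\begin{align*}
s_n&=I(W_n;X_{I_n},Z_k\,|\,W_{U_n})\\
&=\xi_n(I_n)+H(Z_k|X_{I_n},W_{U_n})-H(Z_k|X_{I_n},W_{U_n},W_n).
\end{align*}
If $n<n'$ are in $S\setminus B$, then $I_n\subseteq I_{n'}$ and $U_n\cup\{n\}\subseteq U_{n'}$. The entropy differences thus sum to at most $H(Z_k|W_B)$. Adding (\ref{front}) and using $H(Z_k)\le M_k$ proves (\ref{run}).

\subsubsection{Summation over the Hierarchy}

Sum (\ref{run}) over all runs. A term $\xi_n(I)$ occurs only if $(n,I)$ is not crowded, so it occurs at most $L$ times. By (\ref{range}), these terms total at most $L\sum_j(A_j-A'_j)$, where
\[
A_j=\sum_{j\text{-blocks }I}\psi(I,\lambda_j),\qquad A'_j=\sum_{j\text{-blocks }I}\psi(I,Q2^j).
\]
Let $j'=j+D+1\le\log T$, so that $\lambda_{j'}\ge Q2^j$. For a $j'$-block $I'$, subadditivity of entropy gives
\[
\psi(I',\lambda_{j'})\le\sum_{j\text{-blocks }I\subseteq I'}\psi(I,\lambda_{j'})\le\sum_{j\text{-blocks }I\subseteq I'}\psi(I,Q2^j).
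\]
Hence $A_{j+D+1}\le A'_j$, and the sum telescopes within each residue class of $j$ modulo $D+1$. Since $A'_j\ge0$ and $A_j\le\sum_tH(X_t)$, we obtain
\[
\sum_j(A_j-A'_j)\le(D+1)\sum_tH(X_t).
\]

Now take expectations. By (\ref{pc}) and (\ref{thin}), the left sides of (\ref{run}) contribute at least $T(\Phi/2-\delta)/8$. By (\ref{crude}), (\ref{thin}) and (\ref{bad}), the terms $h_{k,n}$ contribute at most $TR$. By (\ref{avg}), the terms $\xi_n$ contribute at most $L(D+1)TR$. Letting $\delta\to0$ gives
\[
\Phi\le16\big(1+(2D+9)(D+1)\big)R\le32\,(D+3)^2R .
\]
This proves Theorem \ref{thm:conv}.

\section{Conclusion}\label{sec:concl}

We have shown that one linear program determines the optimal rate of fully heterogeneous coded caching, at the given cache sizes, within a factor $O(\log^2(2Q))$. The scheme stripes files over clusters at several levels and finds the memory for the stripes by coding across files. The converse charges the requests of each user to a hierarchy of broadcasts. Uncoded placement is within a polylogarithmic factor of optimal, but not within a constant factor.

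Two gaps remain. The largest ratio $\Phi/R^\star$ lies between the orders $\log Q$ and $\log^2Q$, and the largest ratio $R^\star_{\mathrm u}/R^\star$ lies between $\log Q$ and $\log^3Q$. We have not determined either order. The scheme also uses a number of subfiles that is exponential in $K$, so it does not address short files.

\appendix

\subsection{Proof of Theorem \ref{thm:unc}}\label{app:unc}

Take an optimal solution of (\ref{LP}) and put $\zeta=\sum_nz_n$. Keep the levels and the three classes of Section \ref{sec:scheme}, but omit the masking. Instead, a user leaves uncached the prefix of length $4rt_r$ of its resident file of rank $r$. By (\ref{res}), this prefix is shorter than a quarter of the file. The memory saved is $4P(S_k)$.

For each integer $i$ with $0\le i\le\log N$, add a layer with parameter $2^i/16$. It contains the prefix of length $\min(s_n,8\cdot2^iz_n)$ of each file $n$ that satisfies
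\begin{equation}\label{window}
\zeta/(8K)<2^iz_n\le\zeta .
\end{equation}
A user with at least $2^i$ residents joins this layer with depth $8\cdot2^it_{2^i}$. The ranks in $(2^{i-1},2^i]$ contribute at least $4^{i-1}t_{2^i}$ to $P(S_k)$. The new stripes therefore occupy at most $\frac12\sum_i4^it_{2^i}\le2P(S_k)$. The original stripes occupy at most $P(S_k)$, so the cache bound of Lemma \ref{lem:scheme} still holds.

Suppose that the user requests its resident file of rank $r$, where $2^i\le r<2^{i+1}$. Then $2^it_r\le rt_r\le\zeta$. If the file satisfies (\ref{window}), then layer $i$ delivers the missing prefix. Otherwise the prefix has length at most $\zeta/K$ and is sent in the clear, which costs at most $\zeta$ over all users.

Each file belongs to at most $\log Q+4$ of the new layers and adds at most $128z_n$ to each. The total rate is at most
\[
\big(4096+1+128(\log Q+4)\big)\zeta+4\sum_ku_{k,d_k}.
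\]
Taking expectations completes the proof.

\subsection{Proof of Lemma \ref{lem:pack}}\label{app:pack}

Let $\varphi(a,b)=\min\{a,b,(a+b)/3\}$. Let $\Phi'$ be the minimum of the objective (\ref{LP}) subject to $u\ge0$, $z_n\ge\delta/N$, and
\begin{equation}\label{aux}
\sum_{n\in S}(s_n-u_{k,n})-\sum_{m,n\in S,\ m\le n}\varphi(z_m,z_n)-\frac1Q\sum_{n\in S}\sum_{m=1}^N\varphi(z_m,z_n)\le M_k
\end{equation}
for all $k$ and all nonempty $S$.

We first show that $\Phi\le2\Phi'$. Take a feasible point of this program, and note that $\varphi(a,b)\le\min(a,b)$. If $Q=K$, add $\sum_mz_m/K$ to every $u_{k,n}$. This absorbs the last term on the left of (\ref{aux}) and increases the objective by $\sum_mz_m$. If $Q=N$, that term is at most $\sum_{n\in S}z_n\le P(S)$, so doubling $z$ absorbs it. In both cases we obtain a point that satisfies (\ref{con}) and has at most twice the cost.

Next, write (\ref{aux}) as a family of linear inequalities, one for each choice of one of the three linear forms in every occurrence of $\varphi$. An inequality $c$ of the family belongs to a pair $(k_c,S_c)$ and reads
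\[
\sum_{n\in S_c}u_{k_c,n}+\sum_n\alpha_{c,n}z_n\ge s(S_c)-M_{k_c},\qquad\alpha_{c,n}\ge0 .
\]
Let $(z,u)$ be optimal, and number the files so that $z_1\ge\dots\ge z_N>0$. Strong duality gives multipliers $\theta_c\ge0$ such that
\[
\sum_{c:\,k_c=k,\ n\in S_c}\theta_c\le p_{k,n},\qquad\sum_c\theta_c\alpha_{c,n}\le1,\qquad\Phi'\le\sum_c\theta_c\big(s(S_c)-M_{k_c}\big)+\delta .
\]
The term $\delta$ accounts for the constraints $z_n\ge\delta/N$, whose multipliers are at most one.

If $\theta_c>0$, then inequality $c$ is tight by complementary slackness. Hence $s(S_c)\ge M_{k_c}$, and every linear form chosen in $c$ attains the minimum in $\varphi$. For $m\le n$, we have $z_m\ge z_n>0$, so $(z_m+z_n)/3<z_m$. A minimizing form of $\varphi(z_m,z_n)$ thus has coefficient at least $1/3$ on $z_n$. It follows that
\[
\alpha_{c,n}\ge\frac13\Big(r_{S_c}(n)+\frac nQ\Big)\qquad\text{for }n\in S_c .
\]
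Let $\theta_{k,S}$ be the sum of the multipliers of the inequalities that belong to $(k,S)$. These weights satisfy (\ref{pa})--(\ref{pc}).

\subsection{Proof of Theorem \ref{thm:gap}}\label{app:gap}

\subsubsection*{The network}

The files have unit size and form an array. File $(g,x)$ lies in column $g\in[16^J]$ and row $x\in[2^{J-1}]$. Let $w=16^{-J}/2$. For each $i\in[J]$, divide the columns into consecutive intervals of length $16^i$. Each such interval $C$ has one user, said to be of \emph{tier} $i$, whose request is uniform on $C\times[2^{J-i}]$. This demand set has $b_i=2^J8^i$ files. The cache size of the user is $b_i-\Delta_i$, where $\Delta_i=b_i16^iw/3$.

Here $Q=K=\sum_{i=1}^J16^{J-i}$. Writing $i(k)$ for the tier of user $k$ and $\mathcal D_k$ for its demand set, we have
\begin{equation}\label{V}
\sum_k\frac{\Delta_{i(k)}}{b_{i(k)}}=\sum_{i=1}^J16^{J-i}\cdot\frac{16^iw}3=\frac J6 .
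\end{equation}

\subsubsection*{Upper bound on $R^\star$}

Reserve disjoint parts $1,\dots,J$ in every file. Part $i$ consists of $16^i$ pieces of length $w$, labeled by the columns of the tier-$i$ interval that contains the file. The parts fit because $\sum_i16^iw<1$.

The tier-$i$ user with interval $C$ stores its demand set except for part $i$ of each file. Within part $i$, for every row $x\le2^{J-i}$ and every pair of distinct columns $g,g'\in C$, it stores the XOR of piece $g'$ of file $(g,x)$ and piece $g$ of file $(g',x)$. This saves at least $b_i16^iw/2$.

For each $i'<i$, the user also stores part $i'$ of the files in $C\times[2^{J-i'}]$. This costs at most $16^iw\sum_{i'<i}b_{i'}\le b_i16^iw/7$. Since $1/2-1/7>1/3$, the cache constraint holds.

For each column $g'$, the server sends the XOR of $J$ pieces, one for each tier. If the tier-$i$ user whose interval contains $g'$ requests $(g,x)$, then the piece for tier $i$ is piece $g$ in part $i$ of file $(g',x)$. That user stores the pieces for all other tiers. Those for higher tiers lie in its demand set, and those for lower tiers were stored separately. It thus learns piece $g$ of $(g',x)$ for all $g'\in C$, and recovers part $i$ of $(g,x)$ from its stored XORs. The rate is $16^Jw=1/2$.

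\subsubsection*{Lower bound on $\Phi$}

Let $(z,u)$ be feasible. Apply (\ref{con}) and (\ref{order}) to the demand set of a tier-$i$ user $k$, ordered by increasing row. A file in row $x$ has position at most $16^ix$. Dividing by $b_i$ gives
\[
\frac{\Delta_i}{b_i}\le\sum_np_{k,n}u_{k,n}+\sum_{(g,x)\in\mathcal D_k}\frac x{2^{J-i}}\,z_{(g,x)} .
\]
Sum over all users. The coefficient of $z_{(g,x)}$ is the sum of $x/2^{J-i}$ over the tiers $i$ with $2^{J-i}\ge x$, which is at most two. By (\ref{V}), $J/6\le2\Phi$.

\subsubsection*{Lower bound on $R^\star_{\mathrm u}$}

We use the sequential bound of \cite{WTP,YMA}. For any $\mathbf d$ and any distinct users $k_1,\dots,k_m$,
\begin{equation}\label{seq}
R_{\mathbf d}\ge\sum_{a=1}^mH\big(W_{d_{k_a}}\,\big|\,Z_{k_1},\dots,Z_{k_a},W_{d_{k_1}},\dots,W_{d_{k_{a-1}}}\big).
\end{equation}
It follows by applying, for each user $k$ in turn, the inequality
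\[
H(X_{\mathbf d}|Y)\ge H(W_{d_k}|Y,Z_k)+H(X_{\mathbf d}|Y,Z_k,W_{d_k}),
\]
where $Y$ consists of the earlier caches and requested files.

Fix an uncoded placement. Let $c_{k,n}$ be the amount of file $n$ that user $k$ stores, and let $\sigma_k=\sum_{n\notin\mathcal D_k}c_{k,n}$. The cache constraint gives
\[
\mathbb E[1-c_{k,d_k}]\ge\frac{\Delta_{i(k)}+\sigma_k}{b_{i(k)}} .
\]

Mark each user independently with probability $1/3$. \emph{Select} a marked user if no marked user of a higher tier requests a file in its columns. This event is independent of the user's own request. Its probability is at least $\frac13\big(1-\frac13\sum_{a\ge1}16^{-a}\big)>0.3$.

Apply (\ref{seq}) to the selected users in order of increasing tier. If $k'$ precedes $k$, then $d_k\notin\mathcal D_{k'}$. For equal tiers this holds because the demand sets are disjoint, and otherwise it holds by the selection rule. In particular, the requests of the selected users are distinct. The term of user $k$ in (\ref{seq}) is therefore at least $1-c_{k,d_k}-\sum_{k'}c_{k',d_k}$, where $k'$ runs over the preceding users.

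A given file is requested by a user of tier $i$ with probability at most $1/b_i$. Two given users are both marked with probability $1/9$. Hence the expected total of the subtracted terms $c_{k',d_k}$ that involve the cache of a fixed user $k'$ is at most
\[
\frac{\sigma_{k'}}9\sum_{i\ge i(k')}\frac1{b_i}\le\frac8{63}\,\frac{\sigma_{k'}}{b_{i(k')}} .
\]
Since $8/63<0.3$, the terms in $\sigma$ make a nonnegative net contribution. By (\ref{V}), the expected rate is at least $0.3\cdot J/6=J/20$.

\begin{thebibliography}{99}

\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{CPW} C.-H. Chang, B.~Peleato, and C.-C. Wang, ``Coded caching with full heterogeneity: Exact capacity of the two-user/two-file case,'' \emph{IEEE Trans. Inf. Theory}, 2022.

\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.

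\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of uncoded cache placement,'' arXiv:1511.02256, 2015.

\bibitem{GR} H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' arXiv:1501.06003, 2015.

\bibitem{WLG} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.

\bibitem{NMA} U.~Niesen and M.~A. Maddah-Ali, ``Coded caching with nonuniform demands,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017.

\bibitem{JTLC} M.~Ji, A.~M. Tulino, J.~Llorca, and G.~Caire, ``Order-optimal rate of caching and coded multicasting with random demands,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.

\bibitem{HKD} J.~Hachem, N.~Karamchandani, and S.~Diggavi, ``Coded caching for multi-level popularity and access,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.

\bibitem{ZLW} J.~Zhang, X.~Lin, and X.~Wang, ``Coded caching under arbitrary popularity distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~1, 2018.

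\bibitem{WLTL} S.~Wang, W.~Li, X.~Tian, and H.~Liu, ``Coded caching with heterogenous cache sizes,'' arXiv:1504.01123, 2015.

\bibitem{ZLW2} J.~Zhang, X.~Lin, and C.-C. Wang, ``Closing the gap for coded caching with distinct file sizes,'' in \emph{Proc. IEEE ISIT}, 2019.

\bibitem{DY} A.~M. Daniel and W.~Yu, ``Optimization of heterogeneous coded caching,'' arXiv:1708.04322, 2017.

\bibitem{WCJ} Q.~Wang, Y.~Cui, S.~Jin, J.~Zou, C.~Li, and H.~Xiong, ``Optimization-based decentralized coded caching for files and caches with arbitrary size,'' arXiv:1905.01633, 2019.

\bibitem{BE1} F.~Brunero and P.~Elia, ``Unselfish coded caching can yield unbounded gains over symmetrically selfish caching,'' arXiv:2109.04807, 2021.

\bibitem{BE2} F.~Brunero and P.~Elia, ``On the optimality of coded caching with heterogeneous user profiles,'' arXiv:2210.06066, 2022.

\bibitem{LLC} A.~Liu, V.~Lau, and G.~Caire, ``Cache-induced hierarchical cooperation in wireless device-to-device caching networks,'' arXiv:1612.07417, 2016.

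\bibitem{YCTC} Q.~Yan, M.~Cheng, X.~Tang, and Q.~Chen, ``On the placement delivery array design for centralized coded caching scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.

\bibitem{TR} L.~Tang and A.~Ramamoorthy, ``Coded caching schemes with reduced subpacketization from linear block codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{YG} Q.~Yang and D.~G\"und\"uz, ``Coded caching and content delivery with heterogeneous distortion requirements,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, 2018.

\bibitem{CFL} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for small buffer users,'' arXiv:1407.1935, 2014.

\bibitem{IZY} A.~M. Ibrahim, A.~A. Zewail, and A.~Yener, ``Benefits of coded placement for networks with heterogeneous cache sizes,'' arXiv:1811.04067, 2018.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, ``The ellipsoid method and its consequences in combinatorial optimization,'' \emph{Combinatorica}, vol.~1, no.~2, 1981.

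\end{thebibliography}

\end{document}
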